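\documentclass[paper=letter,fontsize=10pt,leqno]{scrartcl}
\usepackage[body={5.35in,7.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\centering\normalfont\scshape}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{\normalfont\huge The billiard limit of rolling: sharp rates, grazing collisions and non-ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center}Abstract\end{center}
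{\small
Cox, Feres and Zhao showed that a small ball rolling around the edge of a smooth flat plate reproduces the no-slip billiard collision. We prove this, with an explicit error bound, for every plate of positive reach, and deduce that almost every billiard orbit in a compact plate is a limit of rolling motions for all time. On a smooth edge the error has exact order $r/\mu$, where $r$ is the radius of the ball and $\mu$ its normal speed. At the critical scale $\mu\sim\sqrt r$ we find the threshold below which the no-slip law fails. We also prove, as those authors anticipated, that rolling on a Sinai plate is never ergodic when the moment of inertia is positive, and that the no-slip Sinai billiard is not ergodic either.}
\end{abstract}

\section{Introduction}

In a no-slip billiard, a spinning ball flies freely inside a table, and each impact exchanges some of its linear and angular momentum without loss of energy. The model goes back to Garwin's description of a rubber ball \cite{Gar}. It was studied in the plane by Broomhead and Gutkin \cite{BG} and Wojtkowski \cite{W}, and in all dimensions by Cox and Feres \cite{CF}. A second mechanical system can be built from the same table. Regard it as a flat plate $P\subset\R^k$ lying in $\R^{k+1}$, and let a ball of radius $r$ roll on it without slipping or losing contact. The center of the ball moves on the \emph{pancake hypersurface} of points at distance $r$ from $P$. It follows straight lines over the two faces and passes from one to the other by going around the edge.

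Borisov, Kilin and Mamaev \cite{BKM} obtained the no-slip law in a strip and in a disc from rolling on degenerating quadrics. Cox, Feres and Zhao \cite{CFZ} proved that the passage around the edge converges to the no-slip collision as $r\to0$, provided $\partial P$ is smooth with bounded principal curvatures. Their theorem concerns one collision at a fixed nonzero angle and gives no rate. It has since been used to study motion in cylinders \cite{CFH}, and Feres and Hu \cite{FH} have shown that rolling flows preserve the Liouville volume. When the moment of inertia parameter $\eta$ vanishes, the center of the ball follows a geodesic. In that case Kourganoff \cite{K} proved convergence to ordinary billiards for flattened surfaces away from grazing orbits, and pointed out that geodesics near such orbits may creep along the boundary. See also Giannetto \cite{Gia} for convex tables.

We strengthen the limit theorem of \cite{CFZ} in three ways.
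\begin{itemize}
\item Smoothness and the curvature bound are removed. We assume only that small balls touch the plate at a single point. Convergence then holds along almost every orbit in a compact plate, for all time.
\item The error is bounded by an absolute constant times the oscillation of the normal near the point of impact. For a Lipschitz normal this is $O(r/\mu)$, where $\mu$ is the normal speed, and this order is attained.
\item On a $C^2$ edge we determine the range of validity of the no-slip law. It holds when $\mu^2/2r$ exceeds an explicit threshold. Below the threshold, apart from finitely many values, the ball returns to the face it came from with its spin unchanged.
\end{itemize}

The Sinai plate, a flat torus with a circular hole, illustrates what can be gained from a closer look at the edge. The authors of \cite{CFZ} expected its rolling flow never to be ergodic for $\eta>0$, and left this open. We prove it for all admissible radii by finding an open set of motions that circle the rim forever. For small $r$ we also find invariant sets of measure bounded below, which are still present at $r=0$. Thus the no-slip Sinai billiard is not ergodic. Linear stability of the relevant periodic orbits is due to Wojtkowski \cite{W} and to Cox, Feres and Zhang \cite{CFZhang}, who noted that a nonlinear result would require reversible KAM theory. We know of no earlier proof of that step.

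Section \ref{sec:results} contains the definitions and the main statements. In Section \ref{sec:transport} we rewrite the rolling equations as parallel transport along the curve traced by the unit normal, which is the basis of all the estimates. Section \ref{sec:examples} treats the straight edge and the circular hole. Section \ref{sec:geometry} collects the geometric lemmas, Section \ref{sec:limit} proves the limit theorems, and Section \ref{sec:KAM} completes the analysis of the Sinai plate.

\section{Rolling billiards and their no-slip limit}\label{sec:results}

Throughout, $k\ge2$ and $0\le\eta<1$. As in \cite{CFZ}, we put $(a\wedge b)z=(a\cdot z)b-(b\cdot z)a$ and give skew-symmetric matrices the inner product $\langle A,A'\rangle=\frac12\Tr(A^\intercal A')$. Thus $\langle A,a\wedge b\rangle=Aa\cdot b$. The associated norm is $|A|$, and the operator norm is $\|A\|\le|A|$.

\subsection{Plates and no-slip billiards}

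A \emph{plate} is a closed set $P\subset\R^k$ with nonempty interior and \emph{positive reach}: for some $\rho>0$, each point $x$ at distance less than $\rho$ from $P$ has a unique nearest point $p(x)\in P$. All convex bodies and all compact $C^{1,1}$ domains are plates. A unit vector $n\in\R^k$ is an \emph{outward normal} at $y\in P$ if
\begin{equation}\label{normal}
n\cdot(y'-y)\le\frac{|y'-y|^2}{2\rho}\qquad\text{for all }y'\in P.
\end{equation}
By \cite[Theorem 4.8]{Fed}, if $0<\dist(x,P)<\rho$, then the direction of $x-p(x)$ is an outward normal at $p(x)$ and is the gradient of the distance function at $x$. Condition (\ref{normal}) is closed, so each boundary point has an outward normal. Call $y$ \emph{regular} if it has only one, $n(y)$. In that case all outward normals at points tending to $y$ tend to $n(y)$.

The velocities of a billiard particle are a vector $u\in\R^k$ and a spin $S\in\so(k)$, both constant between collisions. Given a unit vector $n$, decompose them as
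$$u=\bar u+\mu n,\qquad S=A+n\wedge W,\qquad \mu=u\cdot n,\quad W=Sn.$$
The \emph{no-slip collision map} $C_n$ is the orthogonal involution
\begin{equation}\label{collision}
A\mapsto A,\quad \mu\mapsto-\mu,\quad
\begin{pmatrix}\bar u\\W\end{pmatrix}\mapsto
\begin{pmatrix}\cos\pi\eta&\sin\pi\eta\\ \sin\pi\eta&-\cos\pi\eta\end{pmatrix}
\begin{pmatrix}\bar u\\W\end{pmatrix}.
\end{equation}
It is applied with $n=n(y)$ when the particle reaches a regular point $y$. (In \cite{CFZ} this matrix is written with the inward normal. The two billiard flows are conjugate under $S\mapsto-S$.) An orbit starting in the interior of $P$ is \emph{regular} if it is defined for all $t\ge0$, has finitely many collisions in each bounded time interval, and all its collisions occur at regular points with $\mu>0$.

\subsection{Rolling billiards}

Let $e$ be a unit normal to $\R^k$ in $\R^{k+1}$. For $0<r<\rho$, let $\N_r$ be the set of points of $\R^{k+1}$ at distance $r$ from $P$. Its points and its unit normal have the form
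$$x=p+r\nu,\qquad \nu=\cos\phi\,e+\sin\phi\,n,\qquad 0\le\phi\le\pi,$$
where $p=p(x)$. The \emph{top} and \emph{bottom sheets} are the sets $\phi=0$ and $\phi=\pi$. The \emph{edge} is the set $0<\phi<\pi$, and there $n$ is an outward normal at $p\in\partial P$. The field $\nu$ is Lipschitz (Lemma \ref{lem:reach}). We write $\bar x$ for the projection of $x$ to $\R^k$.

\begin{definition}
A \emph{rolling motion} is a Lipschitz curve $(x,u,S)$ with $x\in\N_r$, $u\in T_x\N_r$ and $S\in\so(T_x\N_r)$, satisfying for almost every $t$
\begin{equation}\label{rolling}
\dot x=u,\qquad \frac{\nabla u}{dt}=\eta S\dot\nu,\qquad \frac{\nabla S}{dt}=\eta\,u\wedge\dot\nu .
\end{equation}
Here $\nabla/dt$ is the tangential part of the time derivative.
\end{definition}

Where $\N_r$ has a shape operator $\mathbb S$ we have $\dot\nu=-\mathbb Su$, and (\ref{rolling}) is Newton's equation as derived in \cite{CFZ}. Solutions always exist (Proposition \ref{prop:lax}). We do not assume uniqueness: our statements hold for every solution. The energy $|u|^2+|S|^2$ is conserved, and we normalize it to $1$ by rescaling time. Reflection in $\R^k$ exchanges the sheets, so it suffices to consider a ball arriving from the top.

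\begin{theorem}[The collision estimate]\label{thm:edge}
Let a rolling motion be at $y+re$ at time $0$, where $y\in\partial P$, with velocities $(u,S)$. Let $n_0\in\R^k$ be a unit vector with $\mu=u\cdot n_0>0$. Suppose that all outward normals at points within distance $8r/\mu$ of $y$ lie within $\delta$ of $n_0$, and that
$$r\le\rho\mu^2/2,\qquad \delta\le\mu/1000 .$$
Then $\phi$ increases strictly from $0$ to $\pi$ over a time interval $[0,T]$. The velocities $(u^+,S^+)$ at time $T$ satisfy
$$\bigl|(u^+,S^+)-C_{n_0}(u,S)\bigr|\le82\,\delta,\qquad\text{and}\qquad \Bigl|T-\frac{\pi r}{\mu}\Bigr|\le\frac{300\,\delta r}{\mu^2}.$$
\end{theorem}

At a regular point we may let $\delta\to0$ as $r\to0$. So the limit theorem of \cite{CFZ} holds at every regular point of every plate. If the normal is $\kappa$-Lipschitz, take $n_0=n(y)$ and $\delta=8\kappa r/\mu$. The error is then at most $656\,\kappa r/\mu$ throughout the range $\mu^2\ge\max(2/\rho,\,8000\kappa)\,r$.

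\begin{theorem}[Convergence of the flows]\label{thm:flow}\leavevmode
\begin{enumerate}
\item[(a)] If $P$ is compact, the billiard orbit of Lebesgue almost every initial state is regular.
\item[(b)] Fix a regular orbit. Let rolling motions with $r\to0$ start on a sheet, with $(\bar x,u,S)$ converging to its initial state. Then $\bar x$ converges to the orbit uniformly on bounded time intervals, and $(u,S)$ converges uniformly on compact sets containing no collision time. If the initial states agree and the normal is Lipschitz near the collision points, the errors are $O(r)$.
\item[(c)] Where $\partial P$ is $C^\infty$ (or analytic) and $u\cdot n(y)>0$, the exit point, the exit velocities and $T$ are $C^\infty$ (or analytic) functions of $(r,y,u,S)$, up to and including $r=0$.
\end{enumerate}
\end{theorem}

\subsection{Grazing collisions}

Suppose that $\partial P$ is $C^2$ near $y$. Let $K=dn_y$ be its shape operator, which is nonnegative for convex $P$. Given velocities $(u,S)$, decomposed with respect to $n=n(y)$, define for $0\le\phi\le\pi$
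\begin{equation}\label{potential}
\begin{gathered}
v_*(\phi)=\cos(\eta\phi)\,\bar u+\sin(\eta\phi)\,W,\qquad q=Kv_*\cdot v_*,\\
V(\phi)=\tfrac12\,q(\phi)\sin\phi-\tfrac32\int_0^\phi q(\psi)\cos\psi\,d\psi,\qquad V^*=\max_{[0,\pi]}V .
\end{gathered}
\end{equation}
The function $V$ is analytic, so it has finitely many critical values in $[0,\pi]$.

\begin{theorem}[The grazing threshold]\label{thm:grazing}
Consider a sequence of rolling motions with $r\to0$ that enter the edge from the top sheet. Suppose the entry points tend to $y$, the velocities tend to $(u,S)$, and the normal speeds $\mu>0$ satisfy $\mu^2/2r\to\lambda\in[0,\infty]$. Let $T$ be the time at which the ball next reaches a sheet.
\begin{enumerate}
\item[(a)] If $\lambda>V^*$, then for small $r$ the ball crosses to the bottom sheet, $T=O(\sqrt r)$, and $(u^+,S^+)\to C_n(u,S)$. The normal speed $\mu_+$ at the exit satisfies $(\mu_+^2-\mu^2)/2r\to-V(\pi)$.
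\item[(b)] If $0<\lambda<V^*$ and $\lambda$ is not a critical value of $V$, then for small $r$ the ball returns to the top sheet, $T=O(\sqrt r)$, and $(u^+,S^+)\to(u,S)$.
\item[(c)] For any $\lambda$, if $T\to0$, then $(u^+,S^+)$ tends to $C_n(u,S)$ along the motions that cross, and to $(u,S)$ along those that return.
\end{enumerate}
\end{theorem}

The next result shows that the rate, the threshold and the presence of exceptional values of $\lambda$ are all real features of the problem.

\begin{proposition}[Sharpness]\label{prop:sharp}
Suppose $K\ne0$ at $y$.
\begin{enumerate}
\item[(a)] There are entry states for which $|(u^+,S^+)-C_n(u,S)|$ has exact order $r/\mu$ throughout the range $\mu^2/r\to\infty$, $\mu\le\frac12$.
\item[(b)] If $\eta>0$, there are tangential states with $V^*>0$ and $C_n(u,S)\neq(u,S)$. Thus the no-slip law fails at the scale $\mu\sim\sqrt r$, even for convex plates.
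\item[(c)] For a circular hole in the plane, there are sequences with $\lambda=V^*>0$ and $T=\infty$.
\end{enumerate}
\end{proposition}

For planar plates the alternative in Theorem \ref{thm:grazing}(c) holds uniformly over all angles, even for long visits to the edge.

\begin{proposition}\label{prop:planar}
Let $k=2$, let $\partial P$ be $C^2$ with curvature at most $\kappa$ in absolute value, and let $\kappa r\le\frac12$. Express the entry and exit velocities in the tangent-normal frames of $\partial P$ at the entry and exit points. For every visit to the edge of finite duration $T$, they are related by (\ref{collision}) if the ball crosses, and by $\mu\mapsto-\mu$ alone if it returns, up to an error of at most $8\sqrt{\kappa r}\,(1+\kappa T)$.
\end{proposition}

We do not describe long visits at the exceptional values of $\lambda$ when $k\ge3$, nor limits of motions that make unboundedly many grazing collisions in bounded time.

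\subsection{The Sinai plate}

Let $P$ be the torus $\R^2/\mathbb Z^2$ with an open disc of radius $R<\frac12$ removed. The results on single collisions are local, so they apply here. The spin is $S=sJ$, where $J$ is rotation by $\pi/2$. The Liouville measure is the product of the areas on $\N_r$ and on the sphere $|u|^2+s^2=1$. For $r=0$, the flow means the no-slip billiard flow in $P$.

\begin{theorem}[Non-ergodicity]\label{thm:sinai}
Let $0<\eta<1$ and $0<R<\frac12$.
\begin{enumerate}
\item[(a)] For every $0<r<R$, the rolling flow has a nonempty open invariant set of states lying over the edge. In particular it is not ergodic.
\item[(b)] There are $r_0,m>0$ such that for every $0\le r<r_0$ the flow has an invariant set of normalized Liouville measure between $m$ and $1-m$. In particular the no-slip Sinai billiard is not ergodic.
\end{enumerate}
\end{theorem}

\section{Rolling flows as parallel transport}\label{sec:transport}

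Extend $S$ to $\R^{k+1}$ by $S\nu=0$, and combine the velocities into the matrix
$$\Omega=S+\nu\wedge u\in\so(k+1).$$
Then $u=\Omega\nu$ and $|\Omega|^2=|u|^2+|S|^2$.

\begin{proposition}\label{prop:lax}
The rolling equations are equivalent to
\begin{equation}\label{lax}
\dot x=\Omega\nu,\qquad \dot\Omega=(1-\eta)\,[\nu\wedge\dot\nu,\Omega].
\end{equation}
Every initial state has a solution defined for all time.
\end{proposition}

\begin{proof}
Differentiating $S\nu=0$ gives $\dot S=\nabla S/dt-\nu\wedge S\dot\nu$. Hence
$$\dot\Omega=\Bigl(\frac{\nabla S}{dt}+\dot\nu\wedge u\Bigr)+\nu\wedge\Bigl(\frac{\nabla u}{dt}-S\dot\nu\Bigr).$$
The identity $[A,a\wedge b]=Aa\wedge b+a\wedge Ab$ gives $[\nu\wedge\dot\nu,\Omega]=\dot\nu\wedge u-\nu\wedge S\dot\nu$. Comparing the tangential parts and the parts of the form $\nu\wedge(\cdot)$ proves the equivalence.

For existence, mollify the distance to $P$ to obtain smooth functions $d_j$. Near $\N_r$ the fields $\nu_j=\operatorname{grad}d_j/|\operatorname{grad}d_j|$ are uniformly Lipschitz, and they converge uniformly to $\nu$ on $\N_r$. Solve (\ref{lax}) with $\nu_j$ in place of $\nu$. Both $d_j(x)$ and $|\Omega|$ are conserved, so the solutions are global and uniformly Lipschitz. Along a subsequence they converge locally uniformly, and the derivatives of $\nu_j(x_j(t))$ converge weak-$*$ in $L^\infty$. The equation is linear in $\dot\nu$, so the limit solves it.
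\end{proof}

It follows that
\begin{equation}\label{transport}
\Omega(t)=\Gamma(t)\Omega(0)\Gamma(t)^{-1},\qquad\text{where}\quad \dot\Gamma=(1-\eta)(\nu\wedge\dot\nu)\Gamma,\quad \Gamma(0)=I.
\end{equation}
The rotation $\Gamma$ depends only on the curve traced by $\nu$ on the unit sphere. On the sheets $\nu$ is constant, and so are the velocities.

On the edge put $E=\cos\phi\,n-\sin\phi\,e$, so that $\nu\wedge E=e\wedge n$. Let $v$ and $w$ be the components of $\Omega\nu$ and $\Omega E$ orthogonal to both $e$ and $n$, and let $\mu(t)=\Omega\nu\cdot E=\Omega e\cdot n$. At $\phi=0$ these are $\bar u$, $W$ and $\mu$.

\begin{lemma}\label{lem:edge}
Where $\partial P$ is $C^2$, a motion on the edge satisfies
\begin{equation}\label{edgeeq}
r\dot\phi=\mu,\quad \dot p=(I+r\sin\phi\,K)^{-1}v,\quad \dot n=K\dot p,\quad
\dot\mu=\dot n\cdot(\cos\phi\,v-\eta\sin\phi\,w).
\end{equation}
With $Q=\exp\bigl((1-\eta)\phi\,e\wedge n\bigr)$, we have
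\begin{equation}\label{gauge}
\Bigl|\frac d{dt}\,Q^{-1}\Omega Q\Bigr|\le9|\dot n| .
\end{equation}
If $k=2$, identify $v$, $w$ and $K$ with scalars using the unit tangent $\tau=Jn$, and put $\kappa_r=K/(1+rK\sin\phi)$. Then
\begin{equation}\label{planar}
\dot v=\eta\dot\phi\,w-\mu\kappa_r\cos\phi\;v,\qquad \dot w=-\eta\dot\phi\,v+\eta\mu\kappa_r\sin\phi\;v .
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot\nu=\dot\phi E+\sin\phi\,\dot n$ and $u=\dot p+r\dot\nu$, which gives the first three equations. For a moving vector $X$ put $DX=\dot X-(1-\eta)(\nu\wedge\dot\nu)X$. By (\ref{lax}),
$$\frac d{dt}(\Omega X\cdot Y)=\Omega(DX)\cdot Y+\Omega X\cdot DY .$$
Direct computation gives
$$D\nu=\eta(\dot\phi E+\sin\phi\,\dot n),\qquad DE=-\eta\dot\phi\,\nu+\cos\phi\,\dot n .$$
For $k=2$ we also have $\dot n=\kappa_rv\,\tau$ and $D\tau=-\kappa_rv\,(\eta\sin\phi\,\nu+\cos\phi\,E)$. The pairs $(X,Y)=(\nu,E)$, $(\nu,\tau)$ and $(E,\tau)$ now give $\dot\mu$, $\dot v$ and $\dot w$.

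Finally, $\nu\wedge\dot\nu=\dot\phi\,e\wedge n+\sin\phi\,\nu\wedge\dot n$. By Duhamel's formula, $\dot QQ^{-1}$ differs from $(1-\eta)\dot\phi\,e\wedge n$ by a matrix of norm at most $\pi|\dot n|$. The derivative in (\ref{gauge}) is conjugate to $[(1-\eta)\nu\wedge\dot\nu-\dot QQ^{-1},\Omega]$, in which the terms containing $\dot\phi$ cancel. Its norm is therefore at most $2(1+\pi)|\dot n|$.
\end{proof}

\section{Elementary examples}\label{sec:examples}

\begin{example}[The straight edge]\label{ex:straight}
This case was solved in \cite{CFZ}, and we recast it in terms of $\Omega$. If $n$ is constant, then $\Gamma=Q$. This rotation takes $e$ to $\cos(\eta\phi)\nu-\sin(\eta\phi)E$ and $n$ to $\sin(\eta\phi)\nu+\cos(\eta\phi)E$. Starting from $\Omega(0)=A+n\wedge W+e\wedge\bar u+\mu\,e\wedge n$, we get
\begin{equation}\label{straight}
Q\Omega(0)Q^{-1}=A+\nu\wedge v_*(\phi)+E\wedge w_*(\phi)+\mu\,\nu\wedge E,
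\end{equation}
where $v_*$ is as in (\ref{potential}) and $w_*=-\sin(\eta\phi)\bar u+\cos(\eta\phi)W$. At $\phi=\pi$ we have $\nu=-e$ and $E=-n$. So $u^+=v_*(\pi)-\mu n$ and $S^+n=-w_*(\pi)$, which is (\ref{collision}). The no-slip collision is thus conjugation of $\Omega$ by the rotation through $(1-\eta)\pi$ in the plane of $e$ and $n$.
\end{example}

\begin{corollary}
The eigenvalues of $\Omega$ are first integrals of the rolling flow, and those of $S+e\wedge u$ are first integrals of the no-slip billiard. If $k\ge3$, neither system is ergodic on its energy level.
\end{corollary}

\begin{proof}
Use (\ref{transport}), Example \ref{ex:straight}, and the fact that reflection in $\R^k$ conjugates $S-e\wedge u$ to $S+e\wedge u$. For $k\ge3$ the function $\Tr\Omega^4$ is not constant on the unit sphere of $\so(k+1)$.
\end{proof}

\begin{example}[The circular hole]\label{ex:hole}
Let $k=2$, $K=-1/R$ and $0<r<R$. The edge is a surface of revolution, so Routh's classical reduction applies; see \cite{BMK}. Put $b(\phi)=r/(R-r\sin\phi)$, and let $M(\phi)$ be the fundamental matrix, with $M(0)=I$, of the linear system
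\begin{equation}\label{routh}
v'=\eta w+b\cos\phi\;v,\qquad w'=-\eta(1+b\sin\phi)\,v .
\end{equation}
By (\ref{planar}), the vector $\mathcal I=M(\phi)^{-1}(v,w)$ is constant along each motion on the edge. With $U_{\mathcal I}(\phi)=|M(\phi)\mathcal I|^2$, equations (\ref{edgeeq}) and conservation of energy give
\begin{equation}\label{onedim}
r^2\ddot\phi=-\tfrac12U_{\mathcal I}'(\phi),\qquad \mu^2+U_{\mathcal I}(\phi)=1 .
\end{equation}
Here, by (\ref{routh}), $U_{\mathcal I}'=2bvh$ with $h=\cos\phi\,v-\eta\sin\phi\,w$, and
\begin{equation}\label{hprime}
h'=v\,\bigl[\,b(\cos^2\phi+\eta^2\sin^2\phi)-(1-\eta^2)\sin\phi\,\bigr].
\end{equation}
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sinai}(a)]
The bracket in (\ref{hprime}) equals $r/R>0$ at $\phi=0$. Choose $\phi_0\in(0,\pi)$ where it is still positive. Choose $\mathcal I_0$ so that $M(\phi_0)\mathcal I_0$ is the unit vector in the direction of $(\eta\sin\phi_0,\cos\phi_0)$. At $\phi_0$ we then have $h=0$, and $v\neq0$ because $\eta>0$. Hence
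$$U_{\mathcal I_0}(\phi_0)=1,\qquad U_{\mathcal I_0}'(\phi_0)=0,\qquad U_{\mathcal I_0}''(\phi_0)=2bvh'>0 .$$
Pick $0<\phi_1<\phi_0<\phi_2<\pi$ with $U_{\mathcal I_0}(\phi_i)>1$ for $i=1,2$. The unit energy states satisfying
$$\phi_1<\phi<\phi_2,\qquad U_{\mathcal I}(\phi_1)>1,\qquad U_{\mathcal I}(\phi_2)>1$$
form an open set, which contains the states with $\phi=\phi_0$, $\mu=0$ and $\mathcal I=\mathcal I_0$. By (\ref{onedim}), a motion starting in this set can reach neither $\phi_1$ nor $\phi_2$, in either direction of time. So the set is invariant. Its complement contains the states over the sheets, which have positive measure.
\end{proof}

\section{Geometry of plates and of the normal curve}\label{sec:geometry}

The first lemma is standard \cite{Fed}. We include the proof because its last inequality takes the place of a curvature bound.

\begin{lemma}\label{lem:reach}
On the set of points of $\R^{k+1}$ at distance at most $d<\rho$ from $P$, the map $p$ is Lipschitz with constant $\rho/(\rho-d)$. Along a rolling motion with $r\le\rho/2$ we have, almost everywhere,
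$$|\dot p|\le2,\qquad r|\dot\nu|^2\le u\cdot\dot\nu+4/\rho .$$
\end{lemma}

\begin{proof}
By (\ref{normal}), $(x-p)\cdot(p'-p)\le d\,|p'-p|^2/2\rho$, where $p=p(x)$ and $p'=p(x')$. Adding the symmetric inequality gives $(x-x')\cdot(p-p')\ge(1-d/\rho)|p-p'|^2$, which proves the first claim. With $d=r$ and $u=\dot p+r\dot\nu$, it also gives $\dot p\cdot\dot\nu\ge-|\dot p|^2/\rho$. Now use $r|\dot\nu|^2=u\cdot\dot\nu-\dot p\cdot\dot\nu$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $c:[0,t_1]\to\R^k$ be a $C^1$ curve in the open ball of radius $\ell<\rho$ about $y\in P$. Suppose $\dot c\cdot n\ge a>0$ for all outward normals $n$ at points within $2\ell$ of $y$. If $c(0)$ is not interior to $P$, then $\dist(c(t),P)\ge at$. If $c(t_1)\in P$, then $c(t)$ is interior to $P$ for all $t<t_1$.
\end{lemma}

\begin{proof}
Outside $P$ the derivative of $\dist(c(t),P)$ has the form $\dot c\cdot n\ge a$. This proves the first claim if $c(0)\notin P$. If $c(0)\in\partial P$, apply it to arbitrarily small translates of $c$ that start outside $P$. The second claim follows from the first.
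\end{proof}

Next we compare $\Gamma$ with the rotation belonging to a straight edge with normal $n_0$. Put
$$B=e\wedge n_0,\qquad \nu_0=\cos\phi\,e+\sin\phi\,n_0,\qquad \xi=\nu-\nu_0,\qquad \Gamma_0=e^{(1-\eta)\phi B}.$$
Since $\phi$ is the spherical distance from $e$ to $\nu$, we have $|\dot\nu_0|=|\dot\phi|\le|\dot\nu|$. Also $\nu_0\wedge\dot\nu_0=\dot\phi B$, so
\begin{equation}\label{parts}
\nu\wedge\dot\nu=\dot\phi B+\frac d{dt}(\nu_0\wedge\xi)+\xi\wedge(\dot\nu+\dot\nu_0).
\end{equation}

\begin{lemma}\label{lem:holonomy}
Suppose $\nu(0)=e$, and $|\xi|\le\delta$ on $[0,t]$. Let $L=\int_0^t|\dot\nu|$. Then
\begin{gather*}
\bigl|\Omega(t)-\Gamma_0(t)\Omega(0)\Gamma_0(t)^{-1}\bigr|\le2\delta(1+4L),\\
\Bigl|\int_0^tu\cdot\dot\nu-\int_0^t\dot\phi\,\langle\Omega,B\rangle\Bigr|\le\delta(1+4L).
\end{gather*}
\end{lemma}

\begin{proof}
The derivative of $\Gamma_0^{-1}\Gamma$ is $(1-\eta)\Gamma_0^{-1}(\nu\wedge\dot\nu-\dot\phi B)\Gamma$. Insert (\ref{parts}) and integrate the total derivative by parts. The boundary term has norm at most $\delta$. As $\|\dot\Gamma\|$ and $\|\dot\Gamma_0\|$ are at most $|\dot\nu|$, the new integral has norm at most $2\delta L$. The last term of (\ref{parts}) contributes at most $2\delta L$. Thus $\|\Gamma-\Gamma_0\|\le\delta(1+4L)$, and the first inequality follows from (\ref{transport}). For the second, integrate $u\cdot\dot\nu=\langle\Omega,\nu\wedge\dot\nu\rangle$ in the same way, using $|\dot\Omega|\le2|\dot\nu|$.
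\end{proof}

\section{Passing to the billiard limit}\label{sec:limit}

\subsection{Transversal collisions}

In view of Lemma \ref{lem:holonomy}, the main point is to bound the length of the curve $\nu$ without any upper bound on the curvature of $\partial P$.

\begin{proof}[Proof of Theorem \ref{thm:edge}]
For small $t>0$, Lemma \ref{lem:cross} applied to $\bar x$ shows that $\bar x(t)\notin P$. So the ball enters the edge. Let $T$ be the supremum of the times $t\le4r/\mu$ such that
$$0<\phi<\pi\ \text{ on }(0,t),\qquad L(t):=\int_0^t|\dot\nu|\le10 .$$
Since $\mu\le1$, we have $r\le\rho/2$, and Lemma \ref{lem:reach} gives $|p-y|\le8r/\mu$ on $[0,T]$. Hence $|n-n_0|\le\delta$ and $|\xi|\le\delta$. By Lemma \ref{lem:holonomy},
\begin{equation}\label{82}
|\Omega-\Gamma_0\Omega(0)\Gamma_0^{-1}|\le82\delta\quad\text{on }[0,T].
\end{equation}
The rotation $\Gamma_0$ commutes with $B$, and $\langle\Omega(0),B\rangle=\mu$. Therefore $|\langle\Omega,B\rangle-\mu|\le82\delta$.

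The height of $x$ is $r\cos\phi$, and its derivative is $\Omega\nu\cdot e=-\sin\phi\;\Omega e\cdot n$. Thus $r\dot\phi=\Omega e\cdot n$ on $(0,T)$, and
\begin{equation}\label{83}
|r\dot\phi-\mu|\le83\delta\le0.083\,\mu .
\end{equation}
So $\phi$ increases strictly, and $T\le\pi r/(0.917\mu)<3.5\,r/\mu$.

The second inequality of Lemma \ref{lem:holonomy} now gives
$$\int_0^Tu\cdot\dot\nu\le\pi(\mu+82\delta)+41\delta<4\mu .$$
By the Cauchy--Schwarz inequality and Lemma \ref{lem:reach},
$$L(T)^2\le\frac Tr\Bigl(4\mu+\frac{4T}\rho\Bigr)\le16+\frac{64r}{\rho\mu^2}\le48 .$$
We have shown that $T<4r/\mu$, $L(T)<10$ and $\phi(T)>0$. By the definition of $T$, this forces $\phi(T)=\pi$. Inequality (\ref{82}) and Example \ref{ex:straight} give the estimate of the velocities. Integrating (\ref{83}) gives $|\pi r-\mu T|\le83\delta T\le300\,\delta r/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
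(a) We adapt the usual recurrence argument. The points of $\R^k$ at distance $\rho/2$ from $P$ form a compact $C^1$ hypersurface, which $p$ maps onto $\partial P$. So $\partial P$ is rectifiable, with finite Hausdorff measure $\mathcal H^{k-1}$. The points having two linearly independent normals form a countably $(k-2)$-rectifiable set \cite[Remark 4.15]{Fed}, which is null. At almost every other point, (\ref{normal}) shows that the approximate tangent plane is perpendicular to the normal $n$. For $u\ne0$ and Borel sets $Z\subset\partial P$, the area formula gives
\begin{equation}\label{area}
\int_Z|u\cdot n|\,d\mathcal H^{k-1}=|u|\int_{u^\perp}\#\bigl(Z\cap(z+\R u)\bigr)\,dz .
\end{equation}
Thus almost every line parallel to $u$ meets $\partial P$ in finitely many points, at each of which the normals lie in $\{n,-n\}$ with $u\cdot n\neq0$. If both $n$ and $-n$ are normals, then by (\ref{normal}) the point is isolated in the intersection of the line with $P$. The other points are regular, and by Lemma \ref{lem:cross} the line passes there between the interior and the complement of $P$.

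Consequently free flight is defined almost everywhere, is one-to-one, and by (\ref{area}) preserves the measure $|u\cdot n|\,d\mathcal H^{k-1}\,du\,dS$. The collision map preserves this measure too, being orthogonal and preserving $|u\cdot n|$. The measure is finite on sets of bounded energy, and flight times are positive. By Poincar\'e recurrence their sum diverges along almost every orbit. By (\ref{area}) and Fubini's theorem, the segments ending in the exceptional null set fill a null set of initial states.

(b) We use induction on the collisions. Suppose that at a time $t_0$ before the next collision the ball is on a sheet, and its state is within $\epsilon_r\to0$ of the billiard state. Let that collision occur at time $t_1$ and point $y$. Both systems move along straight lines until they reach $\partial P$. Since $y$ is regular and the collision is transversal, Lemma \ref{lem:cross} applies near $y$ to both lines, with $a$ and $\ell$ independent of $r$. It shows that the line of the ball is interior to $P$ until a time $t_1-O(\epsilon_r)$, and outside $P$ at a time $t_1+O(\epsilon_r)$. So the ball enters the edge within $O(\epsilon_r)$ of the time $t_1$ and of the point $y$.

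Apply Theorem \ref{thm:edge} with $n_0=n(y)$ and $\delta\to0$. After a time $O(r)$ the ball reaches the other sheet, with state within $O(\epsilon_r+r+\delta)$ of the billiard state. Lemma \ref{lem:cross}, with time reversed, shows that it then stays in the interior of that sheet for a time independent of $r$. This completes the induction. For a Lipschitz normal we can take $\delta=O(\epsilon_r+r)$, which gives the rate.

(c) Take $\phi$ as the independent variable. By (\ref{lax}) and (\ref{edgeeq}), with $\mu=\Omega e\cdot n$,
\begin{gather*}
\frac{dt}{d\phi}=\frac r\mu,\qquad \frac{dp}{d\phi}=\frac r\mu\,(I+r\sin\phi\,K)^{-1}v,\\
\frac{d\Omega}{d\phi}=(1-\eta)\Bigl[e\wedge n+\sin\phi\;\nu\wedge K\frac{dp}{d\phi},\,\Omega\Bigr].
\end{gather*}
This system is smooth (or analytic) for $\mu>0$ and $r$ near $0$. At $r=0$ it is that of Example \ref{ex:straight}, whose solution has constant $\mu$ on $0\le\phi\le\pi$. The claim follows from the dependence of solutions on parameters and initial data.
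\end{proof}

\subsection{Grazing collisions}

\begin{proof}[Proof of Theorem \ref{thm:grazing}]
Near $y$ the quantity $|\dot n|$ is bounded independently of $r$, by (\ref{edgeeq}). Consider the motion on an initial part of $[0,T]$ whose length tends to $0$. On it, (\ref{gauge}) gives $\Omega=Q\Omega(0)Q^{-1}+o(1)$ uniformly, while $p\to y$. Together with Example \ref{ex:straight}, this proves (c).

By (\ref{straight}), it also gives $v=v_*(\phi)+o(1)$ and $w=w_*(\phi)+o(1)$. Since $q'=2\eta Kv_*\cdot w_*$, the last equation of (\ref{edgeeq}) becomes
\begin{equation}\label{pendulum}
\dot\mu=q\cos\phi-\tfrac12q'\sin\phi+o(1)=-V'(\phi)+o(1).
\end{equation}

Suppose $0<\lambda<\infty$, and put $\Phi_r(t)=\phi(\sqrt r\,t)$. Then
$$\Phi_r(0)=0,\qquad \Phi_r'(0)\to\sqrt{2\lambda},\qquad \Phi_r''=-V'(\Phi_r)+o(1)$$
on bounded intervals, up to the exit time. By Gronwall's inequality, $\Phi_r$ approaches in $C^1$ the solution $\Phi$ of $\Phi''=-V'(\Phi)$ with the limiting initial data. This solution satisfies $\frac12\Phi'^2+V(\Phi)=\lambda$.

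In case (a), $\Phi$ reaches $\pi$ in finite time, with speed $\sqrt{2(\lambda-V(\pi))}>0$. In case (b), the first point at which $V=\lambda$ lies in $(0,\pi)$ and has $V'>0$. So $\Phi$ turns there and returns to $0$ in finite time, with speed $\sqrt{2\lambda}$. In both cases $\Phi$ enters and leaves $(0,\pi)$ with nonzero speed. Hence $\Phi_r$ leaves through the same endpoint, at a nearby time and with a nearby speed. Thus $T=O(\sqrt r)$, and the conclusions follow from (c) and $\mu(t)^2/2r=\frac12\Phi_r'^2$.

If $\lambda=\infty$, Theorem \ref{thm:edge} applies with $\delta=O(r/\mu)$. The ball crosses with $\phi$ increasing, in time $O(r/\mu)=o(\sqrt r)$. Since $d(\mu^2/2r)/d\phi=\dot\mu$, integration of (\ref{pendulum}) finishes the proof of (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $a$ be a tangent vector at $y$ with $Ka\cdot a\ne0$, scaled in each case to give unit energy. We take $S=n\wedge W$ and specify $(\bar u,W)$ through $v_*$.

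(a) Let the ball enter at $y$ with $\mu^2/r\to\infty$, and let $n_+$ be the normal at the exit. By (\ref{edgeeq}) and the preceding proof,
$$\mu_+=\mu-\frac r\mu\bigl(V(\pi)+o(1)\bigr),\qquad n_+-n=\frac r\mu\Bigl(K\int_0^\pi v_*\,d\phi+o(1)\Bigr).$$
Choose $v_*=\cos\bigl(\eta(\phi-\frac\pi2)\bigr)a$. Then $V(\pi)=0$ by symmetry. From $u^+\cdot n_+=-\mu_+$ we obtain
$$u^+\cdot n+\mu=-\frac r\mu\Bigl(\frac{\sin\pi\eta}{\eta}\,Ka\cdot a+o(1)\Bigr),$$
where the quotient means $\pi$ if $\eta=0$. The map $C_n$ would give $0$ on the left. The matching upper bound is Theorem \ref{thm:edge}.

(b) Take $v_*=\sin(\eta\phi)a$ and $v_*=\sin(\eta(\pi-\phi))a$. These two states are distinct and are exchanged by $C_n$. They give opposite values of $V(\pi)$. These values are nonzero, because
$$\int_0^\pi\cos\phi\,\sin^2(\eta\phi)\,d\phi=\sin(\pi\eta)\int_0^{\pi/2}\cos\phi\,\sin\bigl(\eta(2\phi-\pi)\bigr)\,d\phi<0 .$$
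So one of them has $V^*>0$.

(c) Take $v_*$ as in (a) and $\mathcal I=(\bar u,W)$ in Example \ref{ex:hole}. Then $V(0)=V(\pi)=0$ and $V'(0)>0$, so $V^*$ is positive and is attained only in $(0,\pi)$. By (\ref{routh}), the functions $V_r=(U_{\mathcal I}-U_{\mathcal I}(0))/2r$ converge uniformly to $V$. Choose $\mu^2=2r\max V_r$, and normalize the energy by a factor tending to $1$. By (\ref{onedim}), $\phi$ tends to the first maximum point of $V_r$ and never reaches it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:planar}]
We have $|\kappa_r|\le2\kappa$. By (\ref{edgeeq}) and (\ref{planar}), the quantity $\zeta=e^{i\eta\phi}(v+iw)$ satisfies $|\dot\zeta|\le2\kappa|\mu|$, and $|\dot\mu|\le2\kappa$. Since $d(\mu^2)/dt=2r\dot\phi\dot\mu$, the function $\mu^2$ varies by at most $4\pi\kappa r$ on any interval where $\mu\ne0$. So either $\mu$ never vanishes and $\int_0^T|\mu|\,dt=\pi r$, or $|\mu|\le\sqrt{4\pi\kappa r}$ throughout. In both cases
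$$\bigl||\mu(T)|-\mu(0)\bigr|\le\sqrt{4\pi\kappa r},\qquad |\zeta(T)-\zeta(0)|\le2\pi\kappa r+2\kappa T\sqrt{4\pi\kappa r}.$$
At the exit the normal velocity is $-|\mu(T)|$. The equality $\zeta(T)=\zeta(0)$ expresses (\ref{collision}) if $\phi(T)=\pi$, and says that $(\bar u,W)$ is unchanged if $\phi(T)=0$. Adding the two errors gives the bound.
\end{proof}

\section{Invariant tori for the Sinai plate}\label{sec:KAM}

We use the KAM theorem for reversible maps in its basic nondegenerate form. See \cite{S1} for the theorem and \cite{S2,BHS} for the versions with measure estimates.

\begin{theorem}[Reversible KAM theorem]\label{thm:KAM}
Let $\mathcal D\subset\R^d$ be a closed box, and let $\varpi:\mathcal D\to\R^d$ be real analytic with nowhere vanishing Jacobian. Put $G(\psi,I)=(-\psi,I)$ on $\T^d\times\R^d$. Let $F$ be a real analytic map with $FGF=G$. If $F$ is sufficiently close to $(\psi,I)\mapsto(\psi+\varpi(I),I)$ on a fixed complex neighborhood of $\T^d\times\mathcal D$, then $F$ has a compact invariant set, made of invariant tori, that occupies at least half the measure of $\T^d\times\mathcal D$.
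\end{theorem}

The period-two orbits of the no-slip billiard come in a one-parameter family. We will see that their rotation angle varies along the family. This provides the nondegeneracy, so that no Birkhoff coefficient has to be computed.

\begin{proof}[Proof of Theorem \ref{thm:sinai}(b)]
\emph{The return map.} In the covering plane, place two neighboring holes at $(\pm\frac12,0)$. On the section $x_1=0$, $u_1>0$ of the top sheet use the coordinates $z=(x_2,u_2,s)$. Suppose a state travels to the right hole, passes around the edge, and comes back to $x_1=0$ with data $(x_2',u_2',s')$. Define
$$F_r(z)=(x_2',u_2',-s'),\qquad G(x_2,u_2,s)=(x_2,-u_2,s).$$
The reflection $x_1\mapsto-x_1$ is a symmetry and reverses $s$, so $F_r^2$ is the return map to the section. Time reversal changes the sign of $(u,s)$, which gives $F_rGF_r=G$. By Theorem \ref{thm:flow}(c), $F_r(z)$ is analytic in $(r,z)$ near transversal billiard trajectories, and $F_0$ is the corresponding map of the billiard.

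\emph{Fixed points.} Parametrize the boundary of the right hole by $y=(\frac12,0)-Rn$, where $n=(\cos\theta,\sin\theta)$. Write $\omega=(u_1,u_2,s)$ and $c=\cos(\pi\eta/2)$. By (\ref{collision}), the collision at $y$ is $\omega\mapsto2(a\cdot\omega)a-\omega$, where
$$a=\bigl(-c\sin\theta,\ c\cos\theta,\ \sin(\pi\eta/2)\bigr).$$
So $GF_0$ replaces $\omega$ by $\omega-2(a\cdot\omega)a$ and keeps the collision point. For $0<\theta<\pi/2$, let $z(\theta)$ be the state with $x_2=-R\sin\theta$, $u_2=0$ and $a\cdot\omega=0$. It exists because $\eta>0$. It is fixed by $G$ and by $GF_0$, hence by $F_0$.

\emph{Linearization} (compare \cite{W,CFZhang}). Let $\ell=\frac12-R\cos\theta$. At $z(\theta)$, the variation of the second coordinate of the collision point is
$$Y=dx_2+\frac{\ell}{u_1}\,du_2=-R\cos\theta\,d\theta .$$
The variation of $a\cdot\omega$ is
$$\Delta=a\cdot d\omega-c\,u_1\cos\theta\,d\theta=a\cdot d\omega+\frac{c\,u_1}{R}\,Y .$$
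Let $f$ be the tangent vector with $d\omega=a$ and $Y=0$, and let $g=\partial/\partial u_2$. They are independent, since $ds(f)\neq0$. The differentials of $GF_0$ and $G$ are the reflections
$$X\mapsto X-2\Delta(X)f,\qquad X\mapsto X-2\,du_2(X)\,g .$$
Here $\Delta(g)=c(\cos\theta+\ell/R)=c/2R$ and $du_2(f)=c\cos\theta$. Their product $dF_0$ preserves the plane spanned by $f$ and $g$. On this plane it has determinant $1$ and trace $4\Lambda-2$, where
$$\Lambda(\theta)=\Delta(g)\,du_2(f)=\frac{c^2\cos\theta}{2R}.$$
Choose a compact interval $\Theta\subset(0,\pi/2)$ so close to $\pi/2$ that $\Lambda<1$ on it. The eigenvalues on the plane are then $e^{\pm i\alpha(\theta)}$, with $0<\alpha<\pi$ and $\cos\alpha=2\Lambda-1$. In particular $\alpha'\ne0$ on $\Theta$.

\emph{Coordinates.} Define $\tilde g$ by $dF_0\,g=\cos\alpha\;g-\sin\alpha\;\tilde g$. The Cayley--Hamilton theorem gives $dF_0\,\tilde g=\cos\alpha\;\tilde g+\sin\alpha\;g$. Since $du_2(dF_0\,g)=2\Lambda-1$, we have $du_2(\tilde g)=0$, so $G$ fixes $\tilde g$. The vector $z'(\theta)$ has eigenvalue $1$ and is therefore transverse to the plane. Thus
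$$z=z(\theta)+\operatorname{Re}\zeta\;\tilde g(\theta)+\operatorname{Im}\zeta\;g$$
defines analytic coordinates $(\theta,\zeta)$ near the curve of fixed points. In them $G$ is $\zeta\mapsto\bar\zeta$, and
$$F_0(\theta,\zeta)=\bigl(\theta,\,e^{i\alpha(\theta)}\zeta\bigr)+O(|\zeta|^2).$$
Put $\zeta=\epsilon\varrho e^{i\psi}$ with $1\le\varrho\le2$. Then $G$ is $\psi\mapsto-\psi$. On a fixed complex neighborhood of $\T\times\Theta\times[1,2]$, the map $F_r$ takes the form
$$(\psi,\theta,\varrho)\mapsto(\psi',\theta',\varrho')=\bigl(\psi+\alpha(\theta),\,\theta,\,\varrho\bigr)+O(\epsilon+r/\epsilon).$$

\emph{Conclusion.} Add an auxiliary angle $\chi$, with $\chi'=\chi+(\varrho+\varrho')/2$. The extended map is reversible under $(\psi,\chi)\mapsto(-\psi,-\chi)$. It is close to the twist map with frequencies $(\alpha(\theta),\varrho)$, which is nondegenerate. Fix $\epsilon$ small, and then $r_0$ small. For $0\le r<r_0$, Theorem \ref{thm:KAM} applies with $d=2$. Forgetting $\chi$, we obtain a compact $F_r$-invariant set that occupies at least half of $\T\times\Theta\times[1,2]$.

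The flow lines through this set form an invariant set. It contains a flow box over a subset of the section whose measure is bounded below independently of $r$. It misses all the states over the sheets with $|u_2|>\frac12$, and their measure is also bounded below. As the total Liouville measure stays bounded, the theorem follows.
\end{proof}

\end{document}
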